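\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The exact threshold for diagonal sections of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the hyperplanes at distance $t$ from the center of $[0,1]^d$, where $d\geq5$. When $\sqrt{d-2}/2<t<\sqrt d/2$, those that cut the largest sections from the hypercube are known to be the ones orthogonal to a diagonal. In every dimension, the bound $\sqrt{d-2}/2$ is replaced here by the smallest possible number $t_d$. The largest of these thresholds is $t_5=0.7218\ldots$, and $t_d$ tends to $0.6942\ldots$ as $d$ grows.
\end{abstract}
\maketitle

\section{Introduction}

A hyperplane at distance $t$ from the center of $[0,1]^d$ and orthogonal to a diagonal of an $n$-dimensional face cuts from the hypercube a section of volume
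$$
I_n(t)=\frac{\sqrt n}{(n-1)!}\sum_{k=0}^n(-1)^k\binom nk\Bigl(\frac n2-t\sqrt n-k\Bigr)_+^{n-1}.
$$
Vitali Milman asked whether the extremal sections at a given distance are of this kind (see \cite{KK}). At distance $0$, the maximum is $I_2(0)$ by a theorem of Keith Ball \cite{Ball}. Near the vertices, it is $I_d(t)$ and is attained only orthogonally to a diagonal of the hypercube. This was proven by Moody, Stone, Zach, and Zvavitch \cite{MSZZ} for $d\geq3$ and $\sqrt{d-1}/2<t<\sqrt d/2$, and by Lionel Pournin \cite{P1} for $d\geq5$ and $\sqrt{d-2}/2<t<\sqrt d/2$. Hermann K\"onig conjectured that it remains true down to a constant distance (see \cite{P3}). Local maximality has been established in wider ranges \cite{Konig,P2,P3}, and in particular for any fixed $t$ greater than $0.6738\ldots$ once $d$ is large enough \cite{P3}.

The global result is extended here to its exact range. For $d\geq5$, let $t_d$ be the largest number $t$ less than $1$ such that
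$$
I_d(t)=\max\{I_3(t),I_4(t)\}.
$$
At that distance, the diagonal sections are tied with other sections. Theorem~\ref{main} states that they are the only maximal ones as soon as $t_d<t<\sqrt d/2$. One has
$$
t_5=0.7218\ldots,\quad t_6=0.712\ldots,\quad t_7=0.705\ldots,\quad 0.694\leq t_d<0.702\ \text{ for }d\geq8.
$$
Hence K\"onig's conjecture holds, with $t_5$ as its optimal constant. It also follows that the sharp dimension-free bound on the volume of a section is $\sqrt{6/\pi}\,e^{-6t^2}$ for all $t\geq0.6942\ldots$

Section~\ref{s2} collects identities for critical sections. They are used in Section~\ref{s3} to show that the maximality of the diagonal sections propagates from one distance to all the larger ones. This reduces the problem to a short interval around $t_d$. There, the normal vector of a maximal section is localized in Sections~\ref{s4} and~\ref{s5}, and its coordinates are shown to coincide in Section~\ref{s6}. Section~\ref{s7} deals with large dimensions and with what remains open. The numerical inequalities used below are evaluations of explicit functions, reduced to finitely many points by monotonicity or convexity.

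\section{Volume formulae and critical sections}\label{s2}

Let $U_1,\ldots,U_d$ be independent and uniform on $[-1,1]$. For a non-zero vector $a$ with $a_1\geq\cdots\geq a_d\geq0$, denote by $f_a$, or $f$, the density of $\sum a_iU_i$. If $\|a\|=1$, the section orthogonal to $a$ at distance $t$ has volume $V=2f_a(2t)$. The function $f$ is even and log-concave, and $f_a(s)$ is homogeneous of degree $-1$ in $(a,s)$. The Fourier transform of $f$ is $\prod S(a_i\xi)$, where $S(u)=(\sin u)/u$.

Write $g_i$ and $g_{ij}$ for the densities obtained by omitting the indicated terms from the sum. As $2a_if(s)$ is the integral of $g_i$ over $[s-a_i,s+a_i]$,
\begin{equation}\label{face}
g_i(s\pm a_i)=f(s)+a_i\frac{\partial f}{\partial a_i}(s)\pm a_if'(s).
\end{equation}
These derivatives exist and are continuous if $a$ has three non-zero coordinates or more. They also do if it has two, provided $s>\|a\|$ and $f(s)>0$.

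Call $a$ \emph{critical at $s$} if $f(s)>0$ and, for some $\lambda$, one has $\partial f/\partial a_i=\lambda a_if$ at $s$ for all $i$. Normal vectors of non-trivial maximal or diagonal sections are critical. With $\mu=-f'(s)/f(s)$, Euler's identity and \eqref{face} yield
\begin{equation}\label{crit}
\lambda\|a\|^2=s\mu-1,\qquad g_i(s\pm a_i)=(1\mp\mu a_i+\lambda a_i^2)f(s).
\end{equation}
For central sections, conditions of this type appear in \cite{Ambrus,IT}. When $(a,s)$ is rescaled so that $a_1=1$, write $N=\|a\|^2$ and $q=1-\mu+\lambda=g_1(s+1)/f(s)$. Then
\begin{equation}\label{mulam}
(N-s)\mu=(1-q)N-1,\qquad (N-s)\lambda=s-1-sq.
\end{equation}

\begin{lem}\label{slope}
If $a_1=1$ and $a$ is critical at $s\geq1.388\|a\|$, then $s\mu>4.4$ and $q\leq2\mu/(e^{2\mu}-1)$.
\end{lem}
\begin{proof}
The log-concave function $g_1/f(s)$ has mean $1$ on $[s-1,s+1]$ and values $q+2\mu$ and $q$ at the endpoints. The logarithmic mean of these values is thus at most $1$, which is the bound on $q$ (read as $q\leq1$ if $\mu=0$). Hence $\lambda\leq\mu\coth\mu-1\leq\mu^2/3$. By \eqref{crit}, $s\mu-1\leq(s\mu)^2/5.779$, so that $s\mu<1.3$ or $s\mu>4.4$. In the former case, $f(x)e^{1.3x/s}$ increases on $[0,s]$. The variance $N/3$ of $f$ is then at least
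$$
s^2\int_0^1x^2e^{-1.3x}dx\Big/\int_0^1e^{-1.3x}dx>0.23s^2,
$$
whereas $N/3<0.18s^2$.
\end{proof}

\begin{lem}\label{gap}
Assume in addition that $2\leq s\leq3.5$ and that $a$ has at least three non-zero coordinates. If $0<a_j<1$, then $a_j\leq(N-s)/(s-1)$.
\end{lem}
\begin{proof}
Put $b=a_j$. By \eqref{crit}, the means of $g_{1j}/f(s)$ on
$$
[s-1-b,s-1+b],\qquad[s-1+b,s+1-b],\qquad[s+1-b,s+1+b]
$$
are $q+2\mu$, $1-\lambda b$, and $q$. Suppose that $q>0$ and let $Ae^{-c(x-s)}$ agree with $g_{1j}/f(s)$ at both ends of the middle interval. By log-concavity,
$$
q+2\mu\leq A\frac{e^{2c}-1}{2c},\qquad A\leq1-\lambda b,\qquad q\leq A\frac{1-e^{-2c}}{2c}.
$$
Lemma~\ref{slope} gives $\lambda>0$ and $2\mu>2.5$. Hence $2c>1.6$ and $1-\lambda b\geq2q$, an inequality that also holds if $q=0$. As $2\geq s/(s-1)$, \eqref{mulam} yields $\lambda b\leq\lambda(N-s)/(s-1)$.
\end{proof}

The next identity is a Fourier form of the Schur concavity computation of Lata\l a and Oleszkiewicz \cite{LO}. Let $W_1$, $W_2$, and $R$ be independent, the first two with density $\frac34(1-w^2)$ on $[-1,1]$ and the last with density $5r^4$ on $[0,1]$. Denote by $K$ the density of $R(a_1W_1+a_jW_2)$. Its Fourier transform is $\kappa(a_1\xi,a_j\xi)$, where
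$$
\kappa(u,v)=5\int_0^1r^4C(ru)C(rv)\,dr,\qquad C(u)=3\,\frac{S(u)-\cos u}{u^2}.
$$

\begin{lem}\label{schur}
If $g_{1j}$ involves at least three non-zero coordinates, then
$$
\frac{\partial f}{\partial(a_j^2)}-\frac{\partial f}{\partial(a_1^2)}=\frac{a_1^2-a_j^2}{90}\,D_j,\qquad\text{where }D_j=(K*g_{1j})^{(4)}.
$$
In particular, if $a$ maximizes $f_a(s)$ on its sphere and $0\leq a_j<a_1$, then $D_j(s)\leq0$.
\end{lem}
\begin{proof}
One has $S'(u)=-uC(u)/3$ and $(u^3C(u))'=3u^2S(u)$. Differentiating $r^3[C(ru)S(rv)-C(rv)S(ru)]$ with respect to $r$ therefore shows that
\begin{equation}\label{wr}
15\bigl[C(u)S(v)-C(v)S(u)\bigr]=(u^2-v^2)\kappa(u,v).
\end{equation}
The derivative of $S(a_i\xi)$ with respect to $a_i^2$ is $-\xi^2C(a_i\xi)/6$. Thus the two sides of the announced identity, which are continuous, have the same Fourier transform.
\end{proof}

\section{Pushing the hyperplane towards a vertex}\label{s3}

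Say that \emph{the diagonal is optimal} in dimension $d$ at distance $t$ if no section of $[0,1]^d$ at that distance has volume greater than $I_d(t)$.

\begin{prop}\label{push}
Let $d\geq5$ and $t_0\geq0.694$. Assume that the diagonal is optimal in dimension $d$ at distance $t_0$, and in dimension $d-1$ at all distances at least $(2t_0\sqrt d+1)/(2\sqrt{d-1})$. If $t_0<t<\sqrt d/2$, then the maximal sections of $[0,1]^d$ at distance $t$ are exactly those orthogonal to a diagonal.
\end{prop}

Denote by $\Phi(v,s)$ the value of $f_a(s)$ when all $d$ coordinates of $a$ equal $\sqrt{v/d}$.

\begin{lem}\label{wave}
Under the assumptions of Proposition~\ref{push},
$$
4\alpha^2\Phi_{vv}+6\Phi_v-\Phi_{ss}>0
$$
whenever $s\geq2t_0\sqrt v$ and $v/d<\alpha^2\leq v^2/s^2$.
\end{lem}
\begin{proof}
One can take $v=d$, so that $s<d$. Let $f_n$ be the density of $U_1+\cdots+U_n$ and
\begin{align*}
E_n&=-(n^2-s^2)f_n''-(3n-5)sf_n'-3(n-1)f_n,\\
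B&=(5d-3s^2)sf_d'+3(d-s^2)f_d.
\end{align*}
The expression under study is affine in $\alpha^2$. By homogeneity, it equals $E_d/d^2$ when $\alpha=1$ and $B/(ds^2)$ when $\alpha=d/s$. By Lemma~\ref{slope}, $B\geq(10.2s^2-19d)f_d>0$. It remains to show that $E_d\geq0$.

Observe that $E_n(s)\geq0$ if $n\geq5$ and the diagonal is optimal in dimension $n$ at distance $s/(2\sqrt n)$. Indeed, let $h_{ij}$ be the second derivatives of $f_a(s)$ with respect to the squared coordinates at $(1,\ldots,1)$. Optimality gives $h_{11}\leq h_{12}$. Since $\partial^2(a_1f)/\partial a_1^2=a_1f''$, one finds $E_n=4n(n-1)(h_{12}-h_{11})$.

If $s\geq d-2$, then $f_d$ is proportional to $(d-s)^{d-1}$ and $E_d$ has the sign of $2s-d-1$, which is non-negative. For smaller $s$, \eqref{face} and Euler's identity give $d\,f_{d-1}(s+1)=(d-s)f_d'+(d-1)f_d$. Substituting this relation and its first two derivatives into $E_{d-1}(s+1)$ results in
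$$
(d-2-s)E_d'+(d-4)E_d=d\,E_{d-1}(s+1)+2(d-1)\frac{B-d\,E_d}{d^2-s^2}.
$$
By the above observation, $E_{d-1}(s+1)\geq0$ and $E_d(2t_0\sqrt d)\geq0$. This linear differential equation therefore keeps $E_d$ non-negative on $[2t_0\sqrt d,d-2[$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{push}]
Suppose that the conclusion fails. Consider the ratio $f_a(s)/\Phi(1,s)$ for $\|a\|=1$ and $2t_0\leq s<\sqrt d$. It is at most $1$ when $s=2t_0$ and, by \cite{MSZZ}, when $s>\sqrt{d-1}$. Hence it has a maximum $\rho\geq1$, attained at some $(a,s)$ with $s>2t_0$ and $a_1>1/\sqrt d$. Put $w=1-a_1^2$, $c=s+a_1$, and
$$
\Gamma(\alpha)=(\Phi+2\alpha^2\Phi_v+\alpha\Phi_s)(w+\alpha^2,c-\alpha),\qquad \alpha_0=\sqrt{w/(d-1)}\leq\alpha\leq a_1.
$$
The function $f_a(s)-\rho\Phi(\|a\|^2,s)$ vanishes at $(a,s)$ together with its gradient. Thus $g_1(c)=\rho\Gamma(a_1)$ by \eqref{face}. The same formula, applied to a diagonal, and the assumption in dimension $d-1$ give $g_1(c)\leq\Gamma(\alpha_0)$. Moreover,
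$$
\Gamma'(\alpha)=\alpha(4\alpha^2\Phi_{vv}+6\Phi_v-\Phi_{ss}),
$$
which is positive by Lemma~\ref{wave} if $\alpha>\alpha_0$ and $\alpha(c-2\alpha)<w$. The latter inequality cannot hold on all of $[\alpha_0,a_1]$, as $\Gamma(a_1)$ would then exceed $\Gamma(\alpha_0)$.

Let $\alpha$ be the largest number in this interval for which it fails, and $v=w+\alpha^2$. Euler's identity and $\Phi_s\leq0$ give $\Gamma(\alpha)\geq\Phi(v,c-\alpha)w/v$. Either $\alpha=a_1$ or $\Gamma$ increases strictly on $[\alpha,a_1]$. In both cases $g_1(c)>0$ and, by the definition of $\rho$,
\begin{equation}\label{last}
g_1(c)\geq\frac wv\,\rho\,\Phi(v,c-\alpha)\geq\frac wv\cdot\frac1{2\alpha}\int_0^{2\alpha}g_1(c-y)\,dy.
\end{equation}
Now $\alpha(c-2\alpha)\geq w$ implies $z=c^2/w\geq8$. The variance of $g_1$ is $w/3$, so $g_1(0)\geq1/(2\sqrt w)$. Its Laplace transform at $3c/w$ is at most $e^{3z/2}$ and at least $2wg_1(c)\sinh(3z)/(3c)$. Therefore
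$$
g_1(0)/g_1(c)\geq e^{-3z/2}\sinh(3z)/(3\sqrt z)\geq e^z.
$$
By log-concavity, $g_1(c-y)\geq(1+cy/w)g_1(c)$ for $0\leq y\leq c$. The right-hand side of \eqref{last} is then at least $g_1(c)(w+c\alpha)/v>g_1(c)$, a contradiction.
\end{proof}

\section{Ruling out a large coordinate}\label{s4}

Put $\tau=\pi^2/(4t^2)$. The distance $t$ is now restricted to the following windows.
\begin{equation}\label{win}
\begin{array}{c|c|c}
d&t&\tau\text{ lies in}\\\hline
5&[0.7218,0.7219]&[4.734,4.736]\\
6&[0.7128,0.713]&[4.853,4.857]\\
7&[0.705,0.7053]&[4.96,4.965]\\
\geq8&[0.694,0.702]&[5.006,5.123]
\end{array}
\end{equation}

\begin{prop}\label{key}
Let $t$ be as in \eqref{win}. A maximal section at distance $t$ whose volume exceeds both $I_3(t)$ and $I_4(t)$ is orthogonal to a diagonal of $[0,1]^d$.
\end{prop}

The proof ends in Section~\ref{s6}. Until then, $a$ is a normal vector of such a section and $s=2t\|a\|$. It has at least three non-zero coordinates, as otherwise $V<0.03$. Denote by $m$ the number of its coordinates equal to $a_1$ and put
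$$
\theta_i=\pi a_i/s,\qquad x_i=\theta_i^2,\qquad\beta=\frac{\tau-\pi\theta_1}{\pi-\theta_1}.
$$
Then $\sum x_i=\tau$, and Lemma~\ref{gap} shows that
\begin{equation}\label{beta}
\theta_j\leq\beta\quad\text{for all }j>m,\quad\text{provided }\pi/3.5\leq\theta_1\leq1.4.
\end{equation}
The scale-invariant quantity $2sf(s)=2tV$ exceeds
$$
P(\tau)=2tI_4(t)=\tfrac{16}3t(1-t)^3.
$$
On the windows, $P>0.082$ and $P'=32t^3(1-t)^2(4t-1)/(3\pi^2)<0.061$. Moreover,
\begin{equation}\label{P}
P(\tau)\geq0.096267+0.0599(\tau-4.96)\quad\text{on }[4.96,5.123].
\end{equation}

\begin{lem}\label{large}
One has $\theta_1<1.4$.
\end{lem}
\begin{proof}
Suppose otherwise and take $a_1=1$. Lemma~\ref{slope} gives $\mu>1.96$ and $q<0.08$. As $s\geq1.388$, the first identity in \eqref{mulam} excludes $N<1.1$. It then implies $N>s$ and
$$
\mu=\frac{(1-q)\tau-\theta_1^2}{\tau-\pi\theta_1}>3.7.
$$
In turn, $q<0.005$. Recall that $f(s)\leq g_1(s-1)/(2\mu)$. If $s\geq2$, each $a_iU_i$ is symmetric and unimodal on the circle $\mathbb R/2(s-1)\mathbb Z$. So is any sum of them, since the overlap of two arcs decreases with the distance between their centers. The wrapped density of $g_1$ is thus minimal at $s-1$, and $2g_1(s-1)\leq1/(2s-2)$. Hence
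$$
2sf(s)\leq\frac{\pi(\tau-\pi\theta_1)}{4(\pi-\theta_1)(0.995\tau-\theta_1^2)}.
$$
This bound decreases with $\theta_1$. At $\theta_1=1.4$, its derivative in $\tau$ exceeds $0.1$, and its value at $\tau=5.123$ is below $0.105<P(5.123)$. It is therefore less than $P(\tau)$. If $s<2$, twice this bound holds because $g_1(s-1)\leq1/(2s-2)$. As $\theta_1>\pi/2$, this gives $2sf(s)<0.072$, again a contradiction.
\end{proof}

\begin{lem}\label{three}
If $\theta_1\geq\pi/3$, then $m\leq2$ and $d\geq7$. Moreover, $(\tau-mx_1)/\beta^2$ is then at least $5.25$ if $m=1$, and at least $3.8$ if $m=2$.
\end{lem}
\begin{proof}
Suppose that $m\geq3$ and take $a_1=1$. Then $X=3-s$ belongs to $[0,0.6]$ and $r=\sqrt{N-3}$ to $[0,1.3]$. The density of $U_1+U_2+U_3$ at $y$ is at most $(3-y)_+^2/16$. The sum of the other terms is symmetric and unimodal, so it has the law of $YU_1$ with $Y\geq0$ independent of $U_1$ and $\mathbb EY^2=r^2$. Thus $16f(s)\leq\mathbb Eh(Y)$, where
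$$
h(y)=X^2+\frac{y^2}3\ \text{ if }y\leq X,\qquad h(y)=\frac{(X+y)^3}{6y}\ \text{ if }y>X.
$$
This is a concave function of $y^2$, so $f(s)\leq h(r)/16$. As $X+r\leq2$, the bound is the density at $s$ for the vector $(1,1,1,r)$, whose norm is that of $a$.

Now let $r$ vary, with $X=3-2t\sqrt{3+r^2}\geq0$. The derivative of the volume of the section orthogonal to $(1,1,1,r)$ has the sign of
$$
X^2-2X+\frac{2+r^2}3\ \text{ if }r\leq X,\qquad(1-r)\Bigl(\frac{3r}{1+r}-r-X\Bigr)\ \text{ if }r\geq X.
$$
The first expression and the last factor increase with $r$, and that factor equals $4t-5/2>0$ at $r=1$. The volume is therefore largest at $r=0$ or $r=1$. Hence $V\leq\max\{I_3(t),I_4(t)\}$, which is excluded.

So $m\leq2$. For $\pi/3\leq\theta_1\leq1.4$, one has $\tau-\pi\theta_1\leq0.65(\tau-2x_1)$ and $\beta<0.88$. Logarithmic differentiation then shows that $(\tau-mx_1)/\beta^2$ increases with $\theta_1$ and decreases with $\tau$. Evaluating it at $\theta_1=\pi/3$ and $\tau=5.123$ gives the announced bounds. At $\tau=4.857$ and $m=2$, it exceeds $4.7$. By \eqref{beta}, this ratio is at most $d-m$, and $d\geq7$ follows.
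\end{proof}

\section{Bounding the volume by a Fourier series}\label{s5}

Put $F_k=\prod S(k\theta_i)$ and $T=\sum_{k\geq4}|F_k|$. The $2s$-periodization of $f$ is at least $2f(s)$ at $s$. By Poisson summation,
\begin{equation}\label{poisson}
P(\tau)<2sf(s)\leq\tfrac12-F_1+F_2-F_3+T.
\end{equation}
The first terms will be expressed by means of
$$
\psi(x)=-\log S(2\sqrt x)-\frac{2x}3=\frac{4x^2}{45}+\frac{64x^3}{2835}+\cdots,\qquad J=\sum_{i=1}^d\psi(x_i).
$$
All the coefficients of this series are positive. The remainder $T$ is handled by H\"older's inequality, as in \cite{Ball}. For any set of non-zero coordinates and any exponents with $\sum1/\nu_i=1$,
\begin{equation}\label{holder}
\sum_{k\geq4}\prod_i|S(k\theta_i)|\leq\prod_iZ(x_i,\nu_i)^{1/\nu_i},\qquad Z(x,\nu)=\sum_{k\geq4}|S(k\sqrt x)|^\nu.
\end{equation}
Write
$$
M=0.2173,\qquad\vartheta(y)=\sum_{k\in\mathbb Z}e^{-0.475yk^2},\qquad\Sigma(\nu)=\sum_{r\geq1}\Bigl(\frac3{2r+1}\Bigr)^\nu.
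$$

\begin{lem}\label{lobes}
For $x>0$ and $\nu>1$,
$$
Z(x,\nu)\leq\sum_{4\leq k<\pi/\sqrt x}S(k\sqrt x)^\nu+\vartheta(\nu x)\Sigma(\nu)M^\nu.
$$
This bound decreases with $x$, and the terms of its first sum are at most $e^{-k^2\nu x/6}$.
\end{lem}
\begin{proof}
On $]r\pi,(r+1)\pi[$ with $r\geq1$, the function $|S|$ attains its maximum at the solution $u_r$ of $\tan u=u$, and that maximum is at most $3M/(2r+1)$. Moreover, $(\log|S|)''=(S^2-1)/\sin^2u\leq-0.95$. Hence $|S(u)|\leq|S(u_r)|e^{-0.475(u-u_r)^2}$ there. By Poisson summation, the sum of a Gaussian over a translate of $\mathbb Z$ is largest when the translate contains its center, which gives the bound. The last claim holds because $S(u)\leq e^{-u^2/6}$ on $[0,\pi]$.
\end{proof}

In the remainder of the section $d\geq7$, so that $4.96\leq\tau\leq5.123$.

\begin{lem}\label{tail}
One has $T\leq T^*(\tau,J)=1.5\,e^{-8\tau/3+9.4J}$.
\end{lem}
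\begin{proof}
The convex function $\delta(x)=9.4\psi(x)-8x/3-\log M$ is positive: its minimum, near $x=0.98$, is about $0.002$. By \eqref{holder}, it suffices to show that $Z(x,\nu)\leq1.5M^\nu e^{\nu\delta(x)}$ when $\nu=\tau/x$ and $x\leq1.96$. According to Lemma~\ref{lobes}, the ratio of $Z(x,\nu)$ to $M^\nu e^{\nu\delta(x)}$ is at most
$$
\begin{array}{ll}
1.001+\vartheta(4.96)\Sigma(8)e^{-8\cdot0.26}&\text{if }x<\pi^2/16,\text{ where }\delta>0.26,\\
\vartheta(4.96)\Sigma(3.6)&\text{if }\pi^2/16\leq x\leq1.37,\\
\vartheta(4.96)\Sigma(2.5)e^{-2.5\cdot0.39}&\text{if }x>1.37,\text{ where }\delta>0.39.
\end{array}
$$
As $\vartheta(4.96)<1.19$, $\Sigma(3.6)<1.251$, and $\Sigma(2.5)<1.64$, all three are below $1.5$.
\end{proof}

Set $\gamma_{23}=0.000763$, $\gamma_{27}=0.001436$, and $\gamma_{50}=0.00475$. For these three indices,
$$
\Delta_n(x)=0.42656\bigl[\psi(x)/n+\gamma_nx-\psi(x/4)\bigr]\geq0.
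$$
Indeed, $[\psi(x/4)-\psi(x)/n]/x$ is concave by its Taylor series, and its maximum, attained near $0.77$, $1.02$, and $1.65$ respectively, is less than $\gamma_n$. Now $F_2=e^{-2\tau/3-J}$ and $F_1=e^{-z}\geq0.42656(1.852-z)$, where $z=\tau/6+\sum\psi(x_i/4)$. Therefore, \eqref{P} and \eqref{poisson} imply
\begin{equation}\label{value}
0<L_n(\tau,J)-\Delta_n(x_1)-F_3+T,
\end{equation}
where
\begin{multline*}
L_n(\tau,J)=0.403733-0.0599(\tau-4.96)+e^{-2\tau/3-J}\\
-0.42656\,(1.852-\tau/6-\gamma_n\tau-J/n).
\end{multline*}

\begin{lem}\label{extra}
One always has $-F_3\leq\Delta_{23}(x_1)$. If $\theta_1\geq\pi/3$, then either
\begin{enumerate}
\item[(i)] $m=1$, $J\leq1$, and $T-F_3\leq\Delta_{27}(x_1)+0.00075$, or
\item[(ii)] $m=2$, $J\leq1.75$, and $T-F_3\leq0.00075$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\theta_1<\pi/3$, then $F_3>0$. Assume that $\theta_1\geq\pi/3$, so that $m\leq2$, and put $\eta=\tau-mx_1$. One has $\beta<0.876$, and $\beta<0.646$ if $\theta_1\geq1.24$. The bounds on $J$ follow from $J\leq m\psi(x_1)+\eta\psi(\beta^2)/\beta^2$, applied on each side of $\theta_1=1.24$. Let $\nu$ be $5.25$ if $m=1$ and $3.8$ if $m=2$. By Lemmas~\ref{three} and~\ref{lobes}, and \eqref{holder} with exponents $\eta/x_i$ for $i>m$,
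$$
T\leq\min\Bigl\{M,\frac1{4\theta_1}\Bigr\}^m\Bigl(\sum_{k\geq4}e^{-k^2\eta/6}+\vartheta(\eta)\Sigma(\nu)M^\nu\Bigr).
$$

If $m=1$, then $\eta\geq3$ and $T<0.0002$. Moreover,
$$
-F_3\leq|S(3\theta_1)|e^{1.5(x_1-4.96)}\leq\min\{\Delta_{23}(x_1),\Delta_{27}(x_1)+0.0005\}.
$$
Both sides of the last inequality increase with $\theta_1$. On each interval of the subdivision $\pi/3,1.05,1.06,\ldots,1.4$, the value of its left-hand side at the right endpoint is less than that of its right-hand side at the left endpoint.

If $m=2$, then $F_3\geq0$. When $\theta_1\leq1.24$, one has $\eta\geq1.88$ and $T<0.0007$. Otherwise $\eta\geq1.04$, and
$$
T\leq0.051e^{-8\eta/3}+0.0004,\qquad F_3\geq S(3.72)^2S(3\beta)^{\eta/\beta^2}\geq0.0215e^{-1.76\eta}.
$$
It follows that $T-F_3\leq0.0004$.
\end{proof}

\begin{prop}\label{local}
If $d\geq8$, then $J<J_0=0.375-0.8(\tau-5.006)$. If $d=7$, then $J<0.41$, $x_1<1.1$, $x_5>0.5$, $x_6>0.42$, and $x_7>0.32$.
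\end{prop}
\begin{proof}
The functions $L_n$ and $T^*$ are convex in $(\tau,J)$. Upper bounds on some of their values are as follows.
$$
\begin{array}{c|c|c|r|r}
n&\tau&J&10^4L_n&10^4T^*\\\hline
23&4.96&0.42&-1.56&1.41\\
23&5.006&0.375&-1.13&0.82\\
23&5.123&0.28&-1.08&0.25\\
23&4.96&0.56&-7.0&5.3\\
23&5.123&0.56&-9.8&3.4\\
27&4.96&0.56&-8.1&5.3\\
27&5.123&0.56&-10.4&3.4\\
27&4.96&0.643&-11.7&11.5
\end{array}
\qquad
\begin{array}{c|c|c|r|r}
n&\tau&J&10^4L_n&10^4T^*\\\hline
27&5.123&0.669&-12.6&9.5\\
27&4.96&1&-13.1&\\
27&5.123&1&-7.8&\\
50&4.96&1&-15.7&\\
50&5.123&1&-8.0&\\
50&4.96&1.75&-22.8&\\
50&5.123&1.75&-7.8&\\
&&&&
\end{array}
$$

Suppose that $J\geq0.56$. If $\theta_1\geq\pi/3$, Lemma~\ref{extra} and the table contradict \eqref{value}, with $n=27$ when $J\leq1$ and $n=50$ otherwise. If $\theta_1<\pi/3$, then $F_3>0$ and
$$
J\leq4\psi(\pi^2/9)+\psi(\tau-4\pi^2/9)
$$
by convexity. This bound is convex in $\tau$, below $0.643$ at $4.96$, and below $0.669$ at $5.123$. Hence $L_{27}+T^*<0$, which contradicts \eqref{value} too.

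Thus $J<0.56$. By \eqref{value} and Lemma~\ref{extra}, $L_{23}+T^*>0$. Hence $(\tau,J)$ lies below the pentagon spanned by the first five points of the table. This settles the case $d\geq8$ and gives $J<0.42$ when $d=7$.

In that case, if the $r$ smallest $x_i$ are at most $y<0.7$, then by convexity
$$
J\geq r\psi(y)+(7-r)\psi\Bigl(\frac{4.96-ry}{7-r}\Bigr).
$$
It follows that $x_7>0.25$, $x_6>0.42$, and $x_5>0.5$. Lemma~\ref{lobes} gives $Z(x,5)<0.00089$ for $x\geq0.5$, so $T\leq0.00089\,S(2)M<0.00009$. But $L_{23}<-0.000099$ at the corners of $[4.96,4.965]\times[0.41,0.42]$. Therefore $J<0.41$, and the same convexity argument yields $x_7>0.32$ and $x_1<1.1$.
\end{proof}

\section{Balancing two coordinates}\label{s6}

Assume for contradiction that $m<d$. By Lemma~\ref{schur}, Proposition~\ref{key} will be proven once an index $j>m$ such that $D_j(s)>0$ is found. In low dimensions, this can sometimes be done directly.

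\begin{lem}\label{low}
If $d=5$, or if $d=6$ and $m\geq4$, then $D_d(s)>0$.
\end{lem}
\begin{proof}
Take $a_1=1$. By Lemma~\ref{three}, $\varepsilon=s-3$ is positive. If $d=5$, then $\theta_1\geq0.973$ and $\beta^2<0.6$. As $\pi^2/3+1.2<\tau$, \eqref{beta} forces $m=4$. Then $\varepsilon<1$ and $8D_5(s)=-K'(\varepsilon)>0$.

Now let $a=(1,1,1,1,c,b)$. Since $K$ is supported by $[-1-b,1+b]$,
$$
16c\,D_6(s)=K(c-\varepsilon)-K(c+\varepsilon)-3K(1+b-\omega),\qquad\omega=b+c-1-\varepsilon.
$$
From $s=2t\sqrt{4+b^2+c^2}$, one gets $0.32(b^2+c^2)-0.15\leq\varepsilon\leq c/2$. Consequently,
$$
c-\varepsilon\leq0.83-0.32b^2,\qquad\omega\leq0.534b,\qquad\omega\leq2.5\sqrt{\varepsilon+0.15}-1-\varepsilon\leq1.5\varepsilon.
$$
Let $k$ be the density of $W_1+bW_2$, so that $K(x)=5\int_0^1r^3k(x/r)dr$. If $h_1(x)e^{x^2/c_1}$ and $h_2(x)e^{x^2/c_2}$ are log-concave, then so is $(h_1*h_2)(x)e^{x^2/(c_1+c_2)}$ \cite{BL}. Hence $k(x)e^{x^2/(1+b^2)}$ is non-increasing for $x\geq0$, and
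$$
K(c+\varepsilon)\leq e^{-4c\varepsilon/(1+b^2)}K(c-\varepsilon).
$$
Integrating $k(x)\geq\frac34(1-b^2/5-x^2)_+$ gives
$$
K(c-\varepsilon)\geq\tfrac{15}{16}\bigl(1-b^2/5-(c-\varepsilon)^2\bigr)^2\geq0.09+0.13b^2.
$$
This proves the lemma if $\omega\leq0$. Otherwise $b>0$, $c>1/2$, and $4c/(1+b^2)\geq1.6$. Thus $K(c-\varepsilon)-K(c+\varepsilon)\geq1.1\varepsilon(0.09+0.13b^2)$. On the other hand, integrating $k(x)\leq3(1+b-x)_+^3/(8b^2)$ gives the smaller quantity
$$
3K(1+b-\omega)\leq\frac{45\,\omega^4}{32b^2(1+b)}\leq\frac{0.322\,b\,\varepsilon}{1+b}\leq0.322\,\varepsilon(0.3+0.25b^2).\qedhere
$$
\end{proof}

In the other cases, rescale so that $s=\pi$ and $a_i=\theta_i$. Take $j=m+1$ if $d=6$, and $j=d$ if $d\geq7$. Write
$$
x=x_1,\quad y=x_j,\quad\sigma=x+y,\quad\tau'=\tau-\sigma,\quad J'=J-\psi(x)-\psi(y),
$$
$$
G_k=\prod_{i\neq1,j}S(k\theta_i),\qquad\kappa_k=\kappa(k\theta_1,k\theta_j),\qquad A_k=k^4\kappa_kG_k.
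$$
By Poisson summation,
\begin{equation}\label{series}
2\pi D_j(\pi)\geq A_2-A_1-A_3-\sum_{k\geq4}|A_k|-2\pi\sum_{n\geq1}\bigl|D_j((2n+1)\pi)\bigr|.
\end{equation}
The last sum vanishes if $d\leq7$, because then $\sum\theta_i<3\pi$. Note that $x\leq1.55$ and $x_2\leq1.29$, by Lemma~\ref{three} and Proposition~\ref{local}. The proof of the next estimates is deferred to the end of the section.

\begin{prop}\label{tech}
The following statements hold.
\begin{enumerate}
\item[(i)] $A_2-A_1-A_3$ is at least
\begin{multline*}
Q=16e^{-2\tau/3+8\sigma/21-0.016\sigma^2-J'}-e^{-\tau/6+2\sigma/21+\sigma^2/800-J'/23}\\
-81e^{-3\tau/2+6\sigma/7+0.102\sigma^2-5J'}.
\end{multline*}
\item[(ii)] If $y>0$, then $k^4|\kappa_k|\leq24.5/(xy)$.
\item[(iii)] If $k\geq4$ and $y\leq0.65$, then $k^4|\kappa_k|\leq16.7\,k\,x^{-3/2}e^{-0.8y}$.
\item[(iv)] If $d\geq8$, the last term of \eqref{series} is less than $0.002$ in absolute value.
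\end{enumerate}
\end{prop}

If $B$ is a sum of log-convex functions of $(\tau,x,y,J')$, then the inequality $Q>B$ defines a convex set, as one sees by dividing it by the first term of $Q$. On a polytope, it only needs to be checked at the vertices.

\begin{lem}\label{mid}
If $d=6$ and $m\leq3$, or if $d=7$, then $D_j(\pi)>0$.
\end{lem}
\begin{proof}
Let $d=6$. Then $0.899<\theta_1<\pi/3$ and $\sigma\geq\tau/3\geq1.617$. By \eqref{beta}, $\sigma\leq x+\min\{x,\beta^2\}$. This bound increases with $\theta_1$, so $\sigma\leq1.657$. Hence $xy\geq0.57$ and $\tau'\geq3.196$. Among the four $x_i$ that sum to $\tau'$, at most two exceed $y$. Therefore $J'\leq2\psi(x)+2\psi(y)\leq0.37$ and, in decreasing order, these four numbers are at least
$$
\tau'/4>0.79,\quad(\tau'-x)/3>0.69,\quad(\tau'-2x)/2>0.5,\quad\tau'-x-\sigma>0.44.
$$
Lemma~\ref{lobes} bounds the corresponding $Z(x_i,4)$ by $0.0039$, $0.0042$, $0.005$, and $0.0062$. By \eqref{holder} and Proposition~\ref{tech}(ii), $\sum_{k\geq4}|A_k|<0.205$. However, $Q>0.21$ at the vertices of the box $[4.853,4.857]\times[1.617,1.657]\times[0,0.37]$, which contains $(\tau,\sigma,J')$.

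Let $d=7$. Proposition~\ref{local} and $x\geq(4.96-y)/6$ give $xy\geq0.247$ and
$$
(\tau,\sigma,J')\in[4.96,4.965]\times[1.09,1.81]\times[0,0.334].
$$
At the vertices of this box, $Q>0.11$. Moreover $Z(x_i,5)<0.00089$ for $i\leq5$ and $Z(x_6,5)<0.0013$, so that $\sum_{k\geq4}|A_k|<0.1$.
\end{proof}

\begin{lem}\label{high}
If $d\geq8$, then $D_j(\pi)>0$.
\end{lem}
\begin{proof}
Let $\bar x=\sum_{i\neq1,j}x_i^2/\tau'$. The first claim is that
\begin{equation}\label{env}
|G_k|\leq(k^2z)^{-\tau'/(2z)}\quad\text{if }k\geq5\text{ and }z\geq\max\{\bar x,0.5\}.
\end{equation}
Let $\ell$ be the tangent at $z$ to $w\mapsto-\log(k^2w)/(2w)$, a function that is concave where $k^2w\geq\pi^2$. As $k^2z\geq12.5$, $\ell$ increases and $\ell(0)\geq-k^2/6$. Thus $\log|S(k\sqrt w)|\leq w\ell(w)$ for all $w\geq0$, and \eqref{env} follows by summation.

For $k=4$, the positivity of $\delta$ in the proof of Lemma~\ref{tail} gives $|G_4|\leq e^{-8\tau'/3+cJ'}$ with $c=9.4$. One can take $c=0$ if $x\leq0.79$, since $|S(u)|\leq e^{-u^2/6}$ for $0\leq u\leq3.56$. By \eqref{series}, it suffices to prove that $Q$ exceeds
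$$
B=0.002+w_4e^{-8\tau'/3+cJ'}+\sum_{k\geq5}w_k(k^2z)^{-\tau'/(2z)},
$$
where $w_k$ is any upper bound on $k^4|\kappa_k|$. Five cases are distinguished. In the first, $w_k=k^4$, and in the others $w_k=16.7kx^{-3/2}e^{-0.8y}$.
$$
\begin{array}{c|c|c|c|c|c}
x&y\leq&J'\leq&z&c&Q-B>\\\hline
[0,0.5]&0.5&0.485x&0.5&0&0.02\\
{}[0.5,0.66]&0.65&0.485x&0.66&0&0.003\\
{}[0.66,0.79]&0.65&J_0-0.0468&0.715&0&0.003\\
{}[0.79,1.2]&0.62&J_0+0.088-0.2x-\frac4{45}(y-\frac14)_+&0.715&9.4&0.008\\
{}[1.2,1.55]&0.57&0.185&0.62&9.4&0.05
\end{array}
$$

The bounds on $y$ follow from $y\leq\min\{x,(\tau-x)/7\}$. Those on $J'$ follow from $J'\leq(\tau-x)\psi(x)/x$ in the first two rows, and from $J'\leq J_0-\psi(x)-\psi(y)$ in the others. The values of $z$ are admissible in the first two rows because $\bar x\leq x$. In the others, Jensen's inequality gives $\psi(\bar x)/\bar x\leq J'/\tau'$. As $x$ is the largest of the $x_i$ and $\psi(y)\geq0.0783y-0.016$,
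$$
\frac{J'}{\tau'}\leq\frac{J-\psi(y)}{\tau-y}\leq0.0783<\frac{\psi(0.715)}{0.715}.
$$
In the last row, $J'/\tau'\leq0.185/2.886<\psi(0.62)/0.62$.

Together with $y\geq0$, $J'\geq0$, and $5.006\leq\tau\leq5.123$, each row defines a polytope, except for the fourth, which defines two polytopes separated by $y=1/4$. The last column bounds $Q-B$ from below at their vertices. The two smallest differences occur at $x=0.66$ and $y=0$, with $J'$ maximal. They are $0.0263-0.0224$ in the second row at $\tau=5.123$, and $0.0510-0.0472$ in the third at $\tau=5.006$, to four decimal places. By convexity, $Q>B$ throughout.
\end{proof}

Lemmas~\ref{low}, \ref{mid}, and~\ref{high} prove Proposition~\ref{key}. The main result follows.

\begin{thm}\label{main}
Let $d\geq5$, and let $t_d$ be the largest solution less than $1$ of the equation $I_d(t)=\max\{I_3(t),I_4(t)\}$. Consider a hyperplane $H$ at distance $t$ from the center of $[0,1]^d$. If
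$$
t_d<t<\frac{\sqrt d}2,
$$
then the $(d-1)$-dimensional volume of $H\cap[0,1]^d$ is at most $I_d(t)$, with equality exactly when $H$ is orthogonal to a diagonal of $[0,1]^d$. This conclusion fails at $t=t_d$. Moreover, $t_d$ lies in the window \eqref{win}.
\end{thm}
\begin{proof}
A maximal section exists when $t>1/2$, by continuity \cite{P1}. By Proposition~\ref{key}, its volume is $\max\{I_3,I_4,I_d\}$ on the windows. If $d\leq7$, then $I_3<I_4$ on the window, and $I_d-I_4$ is negative at its left end and positive at its right end. Let $t_0$ be a zero in between. If $d\geq8$, let $t_0=0.702$. At that distance,
$$
I_8>0.070575>I_4>I_3,
$$
and since the maximal volume is at least $I_8$, it is equal to $I_d$ and exceeds $I_4$.

In every case, the diagonal is optimal at $t_0$. Proposition~\ref{push} now applies by induction on $d$. Indeed, $(2t_0\sqrt d+1)/(2\sqrt{d-1})$ exceeds $1$ if $d=5$, so that the $4$-dimensional sections involved are empty. It exceeds $0.9$ if $6\leq d\leq8$, and $0.702$ if $d\geq9$. The conclusion therefore holds for $t>t_0$. In particular, $t_d=t_0$ when $d\leq7$.

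Let $d\geq8$. As $n$ grows, $I_n(t)$ converges uniformly to $I_\infty(t)=\sqrt{6/\pi}\,e^{-6t^2}$ (see \cite{P3}). At $t=0.694$, one has $I_4<I_\infty<I_3$. If $I_d$ exceeded $I_3$ there, Proposition~\ref{key} would give $I_n\geq I_d$ for all $n\geq d$, which is impossible. Thus $0.694\leq t_d<0.702$. On $]t_d,0.702]$, $I_d$ exceeds $I_3$ and $I_4$, and Proposition~\ref{key} gives the conclusion. Finally, at $t=t_d$, the volume $I_d(t)$ is also attained orthogonally to a diagonal of a face of dimension $3$ or $4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tech}]
(i) By the product formula for $C$, the series $-\log C(u)=u^2/10+u^4/700+\cdots$ has positive coefficients and converges for $|u|\leq4.49$. Evaluating it at $2.5$ shows that $C(u)\geq e^{-u^2/10-0.0018u^4}$ on $[0,2.5]$. As $\mathbb ER^2=5/7$ and $\mathbb ER^4=5/9$, Jensen's inequality gives $\kappa_2\geq e^{-2\sigma/7-0.016\sigma^2}$. For $k\leq3$, Hoeffding's lemma gives
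$$
0<\kappa_k\leq\mathbb Ee^{-k^2\sigma R^2/10}\leq e^{-k^2\sigma/14+k^4\sigma^2/800}.
$$
Next, $G_2=e^{-2\tau'/3-J'}$, and $G_1\leq e^{-\tau'/6-J'/23}$ because $\psi(w)\leq23\psi(w/4)$ for $w\leq1.29$. If all the factors of $G_3$ are positive, then $G_3\leq e^{-3\tau'/2-5J'}$ because $\psi(9w/4)\geq5\psi(w)$. Otherwise $m=2$ and $G_3\leq0$, by Lemma~\ref{three} and \eqref{beta}.

(ii) With $h=S-\cos$, one has $u^2v^2\kappa(u,v)=45\int_0^1h(ru)h(rv)dr$ and
$$
\int_0^1h(ru)^2dr=\frac12+\frac{\sin2u}{4u}-S(u)^2.
$$
This is at most $1/2$ if $u\leq\pi$, and at most $1/2+1/(8+4\sqrt{u^2+4})<0.544$ otherwise. By the Cauchy--Schwarz inequality, $|\kappa(u,v)|\leq24.5/(uv)^2$.

(iii) Put $u=k\theta_1$ and $v=k\theta_j$. One has
$$
\int_0^w5r^4C(r)dr=15\bigl[(3-w^2)\sin w-3w\cos w\bigr].
$$
The absolute value of this quantity divided by $w^2$ is at most $16.7$: its maximum is $16.66\ldots$, near $w=3.87$. If $v\leq4.49$, then $C(rv)$ is positive and non-increasing for $0\leq r\leq1$. Integration by parts then gives
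$$
u^3|\kappa(u,v)|\leq16.7\int_0^12rC(rv)dr=16.7\cdot\frac{6(1-S(v))}{v^2}.
$$
The last fraction decreases with $v$, and is at most $e^{-v^2/20}$ for $v\leq3.23$. As $v\geq4\sqrt y$, the claim follows. Now let $v>4.49$. If $u\leq1.5v$, then (ii) gives $u^3|\kappa|<9$. If $u>1.5v$, then \eqref{wr} and the bound $|C(w)|\leq3.08/w^2$ for $w\geq4.49$ give
$$
u^3|\kappa|\leq\frac{46.2\,u}{v^2(u-v)}<9.
$$
It remains to observe that $9<16.7e^{-0.8y}$.

(iv) For real $\xi$, $|S(\theta(\xi+2i))|^2$ is the average of $(\sinh(2\theta)/(2\theta))^2$ and $S(\theta\xi)^2$ with weights proportional to $4$ and $\xi^2$. Since $S(u)^2\leq1/(1+u^2/3)$,
$$
|S(\theta(\xi+2i))|\leq e^{4\theta^2/3}(1+\theta^2\xi^2/3)^{-1/2}.
$$
As $C(u)=3\int_0^1r^2S(ru)dr$, the Fourier transform of $K$ at $\xi+2i$ is bounded by $15/4$ times the product of these bounds for $\theta_1$ and $\theta_j$. Moreover, $J/\tau<\psi(0.7)/0.7$, so that $\sum x_i^2\leq0.7\tau$. By Jensen's inequality, $\prod(1+x_i\xi^2/3)\geq(1+7\xi^2/30)^7$. Shifting the contour in the inversion formula yields, for $r>0$,
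$$
2\pi|D_j(r)|\leq\frac{15}4e^{4\tau/3-2r}\int_{-\infty}^{+\infty}\frac{(\xi^2+4)^2\,d\xi}{(1+7\xi^2/30)^{7/2}}<270000\,e^{-2r}.
$$
The sum of these bounds over $r=3\pi,5\pi,\ldots$ is less than $0.002$.
\end{proof}

\section{Large dimensions and deeper sections}\label{s7}

For $t\geq0.694$, the ratios $I_3/I_\infty$ and $I_4/I_\infty$ decrease until they vanish, and the second is less than $1$. The first equals $1$ at a unique point $t_\infty=0.6942\ldots$, where
$$
\frac{3\sqrt3}2\Bigl(\frac{\sqrt3}2-t_\infty\Bigr)^2=\sqrt{\frac6\pi}\,e^{-6t_\infty^2}.
$$

\begin{cor}
If $t\geq t_\infty$, then in any dimension, every section of the hypercube at distance $t$ from its center has volume at most $\sqrt{6/\pi}\,e^{-6t^2}$. This bound is sharp, and it fails when $0.694\leq t<t_\infty$. Moreover, $t_d$ converges to $t_\infty$.
\end{cor}
\begin{proof}
For $d\geq8$ and $t\geq0.694$, the maximal volume is $\max\{I_3,I_4,I_d\}$, by Proposition~\ref{key} and Theorem~\ref{main}. The maximal volume does not decrease with $d$, so its supremum is its limit $\max\{I_3,I_\infty\}$. This proves the first two assertions. In particular $I_d(t_\infty)\leq I_3(t_\infty)$, and $t_d\geq t_\infty$. By the uniform convergence of $I_d$ to $I_\infty$, the upper limit of $t_d$ is at most $t_\infty$.
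\end{proof}

The maximal sections at distances less than $0.694$ are not determined here. The argument of Section~\ref{s6} cannot reach much deeper, because the limit of $D_j$ for small coordinates is the fourth derivative of a Gaussian, which changes sign at $t=0.6738\ldots$ The answer also becomes more complicated: for some distances less than $1/2$, no diagonal of any face gives a maximal section \cite{P3}. A conjecture covering all distances is proposed in \cite{BDLM} for $d=4$, and it would be interesting to know whether its part concerning $1/2<t<0.694$ holds in every dimension.

\end{document}
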